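\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\So}{\mathcal{S}_{0}}
\newcommand{\RR}{\mathbf{R}}

\begin{document}

\title[Fefferman-Stein decomposition and harmonic vector fields]
{Fefferman-Stein decomposition for $Q$-spaces and harmonic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yang, Qian and Li that every element of $Q_{\alpha}(\Rn)$ is a sum of Riesz transforms of bounded elements of $Q_{\alpha}(\Rn)$. The proof rests on a pointwise inequality for harmonic vector fields. It uses no wavelets, no atoms and no structure theory of the predual space.
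\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper derives the Fefferman-Stein type decomposition of $Q_{\alpha}(\Rn)$ from the subharmonicity of the modulus of a harmonic vector field.

Write $R_0$ for the identity and $R_1,\dots,R_n$ for the Riesz transforms. The model result goes back to C. Fefferman and E. M. Stein.

\begin{thm}[\cite{FS}]\label{thA}
A function $f$ belongs to $BMO(\Rn)$ if and only if $f=\sum_{j=0}^{n}R_jf_j$ modulo constants, with $f_j\in L^{\infty}(\Rn)$. One can arrange that $\sum_j\|f_j\|_{L^\infty}\le C\|f\|_{BMO}$.
\end{thm}

The original proof is by duality, and Uchiyama \cite{U} later found a constructive one. Nicolau and Xiao \cite{NX} proved an analogue for the $Q$-spaces on the unit circle. On $\Rn$, Ess\'en, Janson, Peng and Xiao \cite{EJPX} defined $Q_\alpha(\Rn)$ by the condition
\begin{equation}\label{EJPX}
\sup_{I}|I|^{\frac{2\alpha}{n}-1}\int_I\int_I\frac{|f(x)-f(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy<\infty,
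\end{equation}
where $I$ runs over cubes, and they raised the following question.

\begin{problem}[\cite{EJPX}, Problem 8.3]\label{prob}
What is the analogue of Theorem \ref{thA} for $Q_\alpha(\Rn)$ when $n\ge2$ and $0<\alpha<1$?
\end{problem}

Yang, Qian and Li \cite[Theorem 5.10]{YQL} extended the scale to $0\le\alpha<\frac n2$ and gave the answer
$$Q_\alpha(\Rn)=\sum_{j=0}^{n}R_j\big(Q_\alpha(\Rn)\cap L^\infty(\Rn)\big).$$
Their argument passes through the atomic decomposition of the predual, extremal problems for its wavelet coefficients, two auxiliary spaces, and a three-case reduction to the Riesz transform characterization of $H^1$. Yang and Qian \cite{YQ} adapted this approach to Triebel-Lizorkin spaces. The proof below needs none of these steps. Its tools are Plancherel's theorem, integration by parts and the Hahn-Banach theorem.

Let $\|\cdot\|_*$ be the norm dual to that of $Q_\alpha(\Rn)$, and put $\RR\phi=(R_0\phi,\dots,R_n\phi)$. By duality, the task is to show for test functions that
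$$\|\RR\phi\|_*\le C(\|a\|_{L^1}+\|b\|_*)\qquad\text{whenever }\RR\phi=a+b.$$
There are two obstacles.

(1) The norm $\|\cdot\|_*$ is not explicit.

(2) The Poisson extension $F$ of $a$ need not be a system of conjugate harmonic functions.

For the first, we test against one element of $Q_\alpha(\Rn)$ at a time. Each element produces a bounded weight on the upper half-space, and three properties of this weight are all we need. For the second, we note that $|F|$ is still subharmonic, and that $|F|\Delta|F|$ controls $|\nabla F|^2$ after a matrix of rank one is removed from $\nabla F$. The Jacobian of a conjugate system is symmetric and trace-free, so it cannot be close to rank one. This leads to
$$\|\RR\phi\|_*\le C\big(\|b\|_*+\varepsilon\|a\|_*+\varepsilon^{-1}\|a\|_{L^1}\big),$$
and the middle term can be absorbed.

The ingredients are classical. The matrix inequality is due to Stein and Weiss \cite{SW}. Fefferman and Stein \cite{FS} combined it with Green's formula for $\Delta|F|$, for conjugate systems $F$, in proving the $H^1$-$BMO$ duality. What we add is to apply their computation to the integrable summand $a$ alone and to absorb the resulting error. The Morrey space estimate in Section 2 follows Peetre \cite{P}, and similar square function estimates appear in Xiao \cite{X}. Dual inequalities in a sum space $L^1+X$ are familiar from the work of Bourgain and Brezis \cite{BB}.

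We use the definition of $Q_\alpha(\Rn)$ from \cite{YQL}; Remark \ref{rem} returns to \eqref{EJPX}. For $\alpha=0$ the decomposition is Theorem \ref{thA} itself, and like \cite{YQL} we take that case from \cite{FS}. The proof for $\alpha>0$ does not use Theorem \ref{thA}. It also covers $\alpha=\frac n2$, where the space is $\dot H^{n/2}(\Rn)$ and results of this kind are known by Hilbert space methods; see \cite{DRW}, \cite{A} and the references there.

Section 2 contains the notation and a standard lemma on singular integrals. Section 3 constructs the weights. In Section 4 we state the dual inequality and deduce the decomposition. Section 5 proves the dual inequality.

\section{Preliminaries}

\subsection{Test functions and Poisson integrals}
All functions are real-valued, since real and imaginary parts can be decomposed separately. Put
$$\Lambda=(-\Delta_x)^{1/2},\qquad P_t=e^{-t\Lambda},\qquad R_j=-\partial_j\Lambda^{-1}\quad(1\le j\le n).$$
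Let $\So$ be the space of Schwartz functions all of whose moments vanish. Its dual $\So'$ is the space of tempered distributions modulo polynomials, and we give it the weak$^*$ topology. The operators $\Lambda^\beta$, $\beta\in\mathbb R$, and $R_j$ preserve $\So$ and act on $\So'$ by duality. In particular $\langle R_jf,\phi\rangle=-\langle f,R_j\phi\rangle$ for $j\ge1$.

On $\mathbb R^{n+1}_+=\Rn\times(0,\infty)$ we write $\partial_0=\partial_t$, $\nabla=(\partial_0,\dots,\partial_n)$ and $\Delta=\sum_{j=0}^n\partial_j^2$. Double integrals are taken over $\mathbb R^{n+1}_+$, and matrices carry the Hilbert-Schmidt norm. If $\psi\in\So$, then $\widehat\psi$ vanishes to infinite order at the origin. Hence $P_t\psi(x)$ and all its derivatives decrease rapidly in $(x,t)\in\Rn\times[0,\infty)$.

The Poisson kernel $p_t(x)=c_nt(t^2+|x|^2)^{-(n+1)/2}$ is smooth and homogeneous of degree $-n$ on $\mathbb R^{n+1}\setminus\{0\}$. So its derivatives of order $l$ are $O((t+|x|)^{-n-l})$. For $\beta>0$ and an integer $m>\beta$, the Fourier transform shows that $\Lambda^\beta p_t=c\int_0^\infty s^{m-\beta-1}\partial_s^mp_{t+s}\,ds$. Therefore
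\begin{equation}\label{kernel}
|\nabla^l\Lambda^\beta p_t(x)|\le C(t+|x|)^{-n-\beta-l},\qquad l=0,1.
\end{equation}

\subsection{$Q$-spaces}
Let $u_I$ denote the mean of $u$ over a cube $I$.

\begin{definition}[\cite{YQL}, Definition 2.3]\label{defQ}
Let $0\le\alpha\le\frac n2$. An element $f\in\So'$ belongs to $Q_\alpha(\Rn)$ if $\Lambda^\alpha f$ is given by a function $u$ with
\begin{equation}\label{camp}
\sup_I|I|^{\frac\alpha n}\Big(\frac1{|I|}\int_I|u-u_I|^2\,dx\Big)^{1/2}<\infty.
\end{equation}
\end{definition}

Working modulo polynomials agrees with \cite{YQL}, where a function is identified with its wavelet coefficients. We have $Q_0(\Rn)=BMO(\Rn)$. \emph{From now on $0<\alpha\le\frac n2$, unless stated otherwise.}

Define the Morrey space $M$ by the norm
$$\|u\|_M^2=\sup_{x\in\Rn,\,r>0}r^{2\alpha-n}\int_{B(x,r)}|u|^2\,dy.$$
We use the same notation for functions with values in a Hilbert space. If \eqref{camp} holds, then $|u_{2I}-u_I|\le C|I|^{-\alpha/n}$. Summing a geometric series, we see that $u_{2^iI}$ tends to a constant $c$ independent of $I$, and that $|u_I-c|\le C|I|^{-\alpha/n}$. Thus $u-c\in M$, and $\|u-c\|_M$ is comparable to the supremum in \eqref{camp}. Conversely, every $u\in M$ satisfies \eqref{camp}, and $M$ contains no nonzero polynomial. So $Q_\alpha(\Rn)=\Lambda^{-\alpha}M$, and we use the norm
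$$\|\Lambda^{-\alpha}u\|_{Q_\alpha}=\|u\|_M.$$

By the Cauchy-Schwarz inequality, $\int_{B(x,r)}|u|\le Cr^{n-\alpha}\|u\|_M$. Summing over dyadic annuli gives
\begin{equation}\label{tail}
\int_{\Rn}\frac{|u(y)|}{(r+|x-y|)^n}\,dy\le Cr^{-\alpha}\|u\|_M.
\end{equation}
A similar summation shows that the unit ball of $M$ is bounded in $L^2((1+|x|)^{-n}dx)$. It is also closed and convex there, hence weakly compact. Consequently, \emph{the unit ball of $Q_\alpha(\Rn)$ is compact in $\So'$.}

\subsection{Calder\'on-Zygmund operators}

\begin{lemma}\label{CZ}
Let $H_1,H_2$ be Hilbert spaces and let $T:L^2(\Rn;H_1)\to L^2(\Rn;H_2)$ be a bounded linear operator such that
$$|Tu(x)|\le C\int_{\Rn}\frac{|u(y)|}{|x-y|^n}\,dy\qquad\text{for a.e. }x\notin\operatorname{supp}u.$$
Then $\|Tu\|_M\le C\|u\|_M$ for all $u\in L^2\cap M$.
\end{lemma}

\begin{proof}
Let $\|u\|_M\le 1$ and let $B$ be a ball of radius $r$. Put $u_1=u\mathbf 1_{2B}$ and $u_2=u-u_1$. The $L^2$ bound gives $\int_B|Tu_1|^2\le Cr^{n-2\alpha}$, and \eqref{tail} gives $|Tu_2|\le Cr^{-\alpha}$ a.e. on $B$.
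\end{proof}

We apply the lemma in two ways.

First, \emph{$R_j$ is bounded on $Q_\alpha(\Rn)$.} Indeed, let $f=\Lambda^{-\alpha}u$ with $u\in M$. The elements $\Lambda^{-\alpha}R_j(u\mathbf 1_{B(0,N)})$ have $Q_\alpha$-norm at most $C\|u\|_M$, and they converge to $R_jf$ in $\So'$ as $N\to\infty$. The claim follows because the unit ball is compact.

Second, let $H=L^2((0,\infty),dt/t)$ and $\beta>0$, and let $S$ be one of the operators
\begin{equation}\label{S}
Su(x,t)=t^\beta\Lambda^\beta P_tu(x),\qquad Su(x,t)=t^{\beta+1}\partial_j\Lambda^\beta P_tu(x)\quad(0\le j\le n).
\end{equation}
By Plancherel's theorem, $S$ is bounded from $L^2(\Rn)$ to $L^2(\Rn;H)$. By \eqref{kernel}, its convolution kernel is at most $Ct^\beta(t+|x|)^{-n-\beta}$ in modulus, so the $H$-norm of the kernel is at most $C|x|^{-n}$. Hence Lemma \ref{CZ} applies to both $S$ and its adjoint $S^*$:
\begin{equation}\label{SM}
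\|Su\|_M\le C\|u\|_M,\qquad\|S^*k\|_M\le C\|k\|_M\qquad(u,k\in L^2\cap M).
\end{equation}

\section{Weights for the predual norm}

For $\psi\in\So$ put
$$\|\psi\|_*=\sup_{\|f\|_{Q_\alpha}\le1}\langle f,\psi\rangle=\sup_{\|u\|_M\le1}\int_{\Rn}u\,\Lambda^{-\alpha}\psi\,dx.$$
This is finite by \eqref{tail}. Replacing $u$ by $u\mathbf 1_{B(0,N)}$ shows that the last supremum may be restricted to $u\in L^2$.

\begin{proposition}\label{weight}
Let $u\in L^2(\Rn)$ with $\|u\|_M\le1$, and put
$$h(x,t)=t^{\alpha+1}|\Lambda P_tu(x)|.$$
Then, with $C=C(n,\alpha)$ and for every $\psi\in\So$,
\begin{itemize}
\item[(i)] $h\le C$;
\item[(ii)] $\displaystyle\int_{\Rn}u\,\Lambda^{-\alpha}\psi\,dx\le C\iint|\nabla P_t\psi|\,h\,dx\,dt$;
\item[(iii)] $\displaystyle\iint\Big(|\nabla P_t\psi|+\frac{|P_t\psi|}{t}\Big)h\,dx\,dt\le C\|\psi\|_*$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $k=t\Lambda P_tu$, so that $h=t^\alpha|k|$.

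(i) The kernel of $t\Lambda P_t$ is at most $C(t+|x|)^{-n}$ in modulus. So $|k|\le Ct^{-\alpha}$ by \eqref{tail}.

(ii) We have $\int_0^\infty t^{\alpha+1}|\xi|^2e^{-2t|\xi|}\,dt=c_\alpha|\xi|^{-\alpha}$ with $c_\alpha>0$. By Plancherel's theorem,
$$c_\alpha\int_{\Rn}u\,\Lambda^{-\alpha}\psi\,dx=\iint t^\alpha k\,\Lambda P_t\psi\,dx\,dt.$$
It remains to note that $\Lambda P_t\psi=-\partial_tP_t\psi$.

(iii) Let $w=\Lambda^{-\alpha}\psi$. The left side is at most the sum of the integrals $\iint|Sw||k|\,dx\,dt/t$, where $S$ runs over the $n+2$ operators \eqref{S} with $\beta=\alpha$. Fix $S$ and put $\tilde k=|k|\operatorname{sgn}(Sw)$. By \eqref{SM} with $\beta=1$, we have $\tilde k\in L^2(\Rn;H)$ and $\|\tilde k\|_M\le\|k\|_M\le C$. Using \eqref{SM} again, we get
\[
\iint|Sw||k|\,\frac{dx\,dt}t=\int_{\Rn}w\,S^*\tilde k\,dx\le\|S^*\tilde k\|_M\|\psi\|_*\le C\|\psi\|_*.\qedhere
\]
\end{proof}

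\section{Fefferman-Stein type decomposition of $Q$-spaces}

For vectors $a\in\So^{n+1}$, let $\|a\|_*$ and $\|a\|_{L^1}$ be the sums of the norms of the components. Recall that $\RR\phi=(\phi,R_1\phi,\dots,R_n\phi)$. The next inequality takes the place of \cite[Theorem 5.8]{YQL}. We prove it in Section 5.

\begin{theorem}\label{dual}
Let $0<\alpha\le\frac n2$. There is $C_0=C_0(n,\alpha)$ such that
$$\|\RR\phi\|_*\le C_0\big(\|a\|_{L^1}+\|\RR\phi-a\|_*\big)$$
for all $\phi\in\So$ and $a\in\So^{n+1}$.
\end{theorem}

The main theorem follows by a separation argument.

\begin{theorem}\label{main}
Let $n\ge1$ and $0\le\alpha\le\frac n2$. Then $f\in Q_\alpha(\Rn)$ if and only if
$$f=\sum_{j=0}^nR_jf_j\qquad\text{with }f_j\in Q_\alpha(\Rn)\cap L^\infty(\Rn).$$
One can arrange that $\sum_j(\|f_j\|_{Q_\alpha}+\|f_j\|_{L^\infty})\le C(n,\alpha)\|f\|_{Q_\alpha}$.
\end{theorem}

\begin{proof}
The case $\alpha=0$ is Theorem \ref{thA}, so let $\alpha>0$. Every such sum lies in $Q_\alpha(\Rn)$, because the $R_j$ are bounded there.

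For the converse we may assume that $\|f\|_{Q_\alpha}\le 1/C_0$. Let $K\subset(\So')^{n+1}\times\So'$ be the set of all pairs
$$\Big(g-v,\ v_0-\sum_{j=1}^nR_jv_j\Big)\qquad\text{with }\|g_j\|_{L^\infty}\le1,\ \|v_j\|_{Q_\alpha}\le1\ \ (0\le j\le n).$$
Both unit balls are convex and compact in $\So'$, so $K$ is convex and compact.

Every continuous linear functional on $(\So')^{n+1}\times\So'$ is given by some $(a,\phi)\in\So^{n+1}\times\So$. Its supremum on $K$ is
$$\sup_{g,v}\big(\langle g,a\rangle+\langle v,\RR\phi-a\rangle\big)=\|a\|_{L^1}+\|\RR\phi-a\|_*.$$
Its value at $(0,f)$ is $\langle f,\phi\rangle\le\|\RR\phi\|_*/C_0$, which by Theorem \ref{dual} does not exceed this supremum. The Hahn-Banach separation theorem now gives $(0,f)\in K$. Thus there are $g,v$ as above with $g=v$ in $(\So')^{n+1}$ and $f=g_0-\sum_{j\ge1}R_jg_j$. Take $f_0=g_0$ and $f_j=-g_j$ for $j\ge1$.
\end{proof}

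\begin{remark}\label{rem}
The identity in Theorem \ref{main} holds in $\So'$. If $f$ is represented by a $BMO$ function, then $f-\sum_jR_jf_j$ is a polynomial in $BMO$, hence a constant, and the identity holds modulo constants.

For $n\ge2$ and $0<\alpha<1$, Xiao \cite[Theorem 1.1(i)]{X} proved that the functions satisfying \eqref{EJPX} lie in $BMO$ and form exactly the space of Definition \ref{defQ}. Each bounded $f_j$ then differs from such a function by a polynomial in $BMO$, so $f_j$ satisfies \eqref{EJPX} as well. Theorem \ref{main} therefore answers Problem \ref{prob} in its original form.
\end{remark}

\section{The proof of Theorem \ref{dual}}

Fix $\phi\in\So$ and $a\in\So^{n+1}$. We may assume that $a\ne0$. Put $b=\RR\phi-a$ and consider the harmonic vector fields
$$F=P_ta,\qquad E=P_tb,\qquad G=P_t\RR\phi=F+E.$$
Since $F$ is real analytic and not identically zero, $F\ne0$ almost everywhere in $\mathbb R^{n+1}_+$.

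\subsection{A lemma}
The following statement does not involve $\alpha$.

\begin{lemma}\label{key}
The function $\mu=t\Delta|F|$, defined where $F\neq0$, is nonnegative and satisfies
\begin{equation}\label{mass}
\iint \mu\,dx\,dt\le\|a\|_{L^1}.
\end{equation}
For every $\varepsilon>0$ we have, almost everywhere,
\begin{equation}\label{point}
|\nabla G|\le\sqrt{n+1}\,\Big(|\nabla E|+\varepsilon\frac{|F|}t+\frac \mu\varepsilon\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\delta>0$ let $\rho_\delta=(|F|^2+\delta^2)^{1/2}$. Since $F$ is harmonic,
\begin{equation}\label{lap}
\rho_\delta\Delta\rho_\delta=|\nabla F|^2-\rho_\delta^{-2}\sum_{j=0}^n(F\cdot\partial_jF)^2\ge0.
\end{equation}
The function $\rho_\delta-\delta$ and its derivatives decrease rapidly on the closed half-space. Integration by parts gives
$$\iint t\Delta\rho_\delta\,dx\,dt=\int_{\Rn}\big(\rho_\delta(x,0)-\delta\big)\,dx\le\|a\|_{L^1}.$$
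Letting $\delta\to0$, we obtain $\mu\ge0$ and, by Fatou's lemma, \eqref{mass}.

Now fix a point where $F\ne0$. Put $\nu=F/|F|$ and let $\pi$ be the orthogonal projection of $\mathbb R^{n+1}$ onto $\nu^\perp$. Regard $\nabla F$ as the matrix with columns $\partial_0F,\dots,\partial_nF$. With $\delta=0$, formula \eqref{lap} reads
$$|\pi\nabla F|^2=|F|\Delta|F|=\frac{|F|}{t}\,\mu.$$

The field $G$ is the gradient of the harmonic function $-P_t\Lambda^{-1}\phi$. So $A=\nabla G$ is symmetric and trace-free. Let $\lambda_0,\dots,\lambda_n$ be its eigenvalues, with $|\lambda_0|$ the largest. Then
$$\lambda_0^2=(\lambda_1+\dots+\lambda_n)^2\le n(|A|^2-\lambda_0^2),$$
and hence
$$|\pi A|^2=|A|^2-|A\nu|^2\ge|A|^2-\lambda_0^2\ge\frac{|A|^2}{n+1}.$$
It follows that
$$\frac{|\nabla G|}{\sqrt{n+1}}\le|\pi\nabla E|+|\pi\nabla F|\le|\nabla E|+\Big(\frac{|F|}t\,\mu\Big)^{1/2}.$$
The inequality of arithmetic and geometric means gives \eqref{point}.
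\end{proof}

\subsection{End of the proof}
Let $u\in L^2(\Rn)$ with $\|u\|_M\le1$, and let $h$ be its weight from Proposition \ref{weight}. For $0\le j\le n$, part (ii) of that proposition and \eqref{point} give
\begin{align*}
\int_{\Rn}u\,\Lambda^{-\alpha}R_j\phi\,dx
&\le C\iint\Big(|\nabla E|+\varepsilon\frac{|F|}t+\frac \mu\varepsilon\Big)h\,dx\,dt\\
&\le C\big(\|b\|_*+\varepsilon\|a\|_*+\varepsilon^{-1}\|a\|_{L^1}\big).
\end{align*}
In the last step, the first two terms are estimated by part (iii), applied to the components of $b$ and of $a$. The third is estimated by part (i) and \eqref{mass}.

Take the supremum over $u$, sum over $j$, and use $\|a\|_*\le\|\RR\phi\|_*+\|b\|_*$. With $C_1=C_1(n,\alpha)$ we obtain
$$\|\RR\phi\|_*\le C_1\big(\varepsilon\|\RR\phi\|_*+(1+\varepsilon)\|b\|_*+\varepsilon^{-1}\|a\|_{L^1}\big).$$
Since $\|\RR\phi\|_*$ is finite, the choice $\varepsilon=1/(2C_1)$ proves Theorem \ref{dual}.\qed

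\end{document}
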